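\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\bPhi}{\mathbf{\Phi}}
\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}

\title{A Short Proof of the Bound on the Number of Measurements for Reliable Compressive Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns the classification of a signal from noisy linear measurements, when the signal belongs to one of $L$ zero-mean Gaussian classes supported on generic $r$-dimensional subspaces. Reboredo, Renna, Calderbank and Rodrigues proved that $\min\{L-1,r+1\}$ measurements, taken from the null spaces of distinct classes, make the misclassification probability vanish with the noise. We give a short proof of this theorem, for the same measurement design and the full range of parameters. It has two ingredients: i) generic subspaces of complementary dimensions meet only at the origin; and ii) the optimal classifier does at least as well as a list of $L-1$ scalar threshold tests. No Bhattacharyya bound, low-noise expansion, formula for intersection dimensions or integer program is needed. The same argument shows that $r+1$ random measurements suffice.
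\end{abstract}

\section{Introduction}

Compressive sensing recovers a structured signal from a small number of linear measurements \cite{Candes06,Donoho06}. Often one only wants to know the class of the signal, and this can be decided from the measurements without recovering the signal \cite{Davenport10}. This paper treats classes modeled by zero-mean Gaussian distributions on low-dimensional subspaces.

In machine learning, the choice of measurements is studied as supervised dimensionality reduction, with criteria based on scatter matrices \cite{Duda00} or on information measures \cite{Nenadic07,Chen12}. For noiseless data on a union of subspaces of dimension at most $r$, Vidal, Ma and Sastry showed that a generic projection to dimension $r+1$ keeps the subspaces distinct \cite[Theorem 5]{Vidal05}.

In detection theory, membership in a subspace is tested through the energy of the observation inside and outside that subspace \cite{Scharf94,Balzano10}. Thresholds that shrink more slowly than the noise are a familiar way to obtain consistency at high signal-to-noise ratio; see, e.g., \cite{Kallummil17}.

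For low-rank Gaussian classes, the low-noise regime has mostly been analyzed by expanding Bhattacharyya or Chernoff-type bounds \cite{Reboredo14,Nokleby14,Renna14,Huang15,Sokolic15}. The main theorem of Reboredo, Renna, Calderbank and Rodrigues \cite[Proposition 5]{Reboredo16} belongs to this line of work. It states that $\min\{L-1,r+1\}$ measurements, one from each of that many class null spaces, classify $L$ generic classes of rank $r$ reliably. The only proof we know is the original one. It expands a union--Bhattacharyya bound through eigenvalue decompositions. It then computes, for every allocation of measurements to classes, the dimension in which the row space of the measurement matrix meets each null space and each intersection of two null spaces. Finally, it solves an integer program. We ask:

\vspace{0.2cm}
\emph{Can the reliability of this design be read directly from its construction?}
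\vspace{0.2cm}

It can. Put the classes in order. For each class but the last, some combination of the measurements cancels that class and is determined by that class and the earlier ones. The later classes are independent of this combination, so it cancels none of them. The true class is therefore indicated by the first combination that is small.

The theorem and the design are due to \cite{Reboredo16}, where the measurements are also interpreted as one-vs-all detectors. The dimension count behind $r+1$ is that of \cite{Vidal05}, each of our tests is a scalar form of a subspace detector \cite{Scharf94}, and an ordered list of tests is known as a decision list \cite{Rivest87}. Our contribution is the ordering argument, which handles both terms of the minimum together and replaces the computations listed above. We use no result from these papers.

Section~\ref{sec:ps} sets up the model and proves the one geometric fact that we need. Section~\ref{sec:bound} bounds the misclassification probability. Sections~\ref{sec:random} and~\ref{sec:design} treat random and designed measurements. The complete proof of the main theorem consists of Lemmas~\ref{lem:generic} and~\ref{lem:list} and the argument given after Proposition~\ref{prop:main}. Section~\ref{sec:disc} discusses the scope of the result and Section~\ref{sec:concl} concludes. The Appendix proves a converse, which the main theorem does not depend on.

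Matrices and column vectors are written in bold upper and lower case. The symbols $\mathrm{Im}(\cdot)$, $\mathrm{Null}(\cdot)$ and $(\cdot)^T$ stand for image, null space and transpose, $\mathbf{e}_i$ is the $i$th standard basis vector, and logarithms are natural.

\section{Problem Statement}
\label{sec:ps}

The observation is
\begin{equation}
\mathbf{y}=\bPhi\mathbf{x}+\mathbf{n},
\label{eq:model}
\end{equation}
where $\mathbf{x}\in\mathbb{R}^N$ is the signal and $\bPhi\in\mathbb{R}^{M\times N}$ is the measurement matrix. The noise $\mathbf{n}$ is zero-mean Gaussian with covariance $\sigma^2\mathbf{I}$, and is independent of the signal and its class. The assumptions on the source are those of \cite{Reboredo16}, where $r$ is denoted $r_{\bSig}$.
\begin{itemize}
\item[A.1] The class $C$ equals $i\in\{1,\ldots,L\}$ with probability $p_i$, where $L\ge2$.
\item[A.2] Given $C=i$, the signal is zero-mean Gaussian with covariance $\bSig_i$.
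\item[A.3] Each $\cR_i=\mathrm{Im}(\bSig_i)$ has dimension $r$, where $1\le r<N$.
\item[A.4] The spaces $\cR_i$ are drawn independently, each with a density relative to the uniform measure on the Grassmann manifold. Equivalently, the same holds for the null spaces $\cN_i=\mathrm{Null}(\bSig_i)=\cR_i^\perp$.
\end{itemize}

For given covariances and a given $\bPhi$, let $P_e$ be the misclassification probability of the maximum \emph{a posteriori} (MAP) classifier. No classifier has a smaller one. We call $\bPhi$ \emph{reliable} if $P_e\to0$ as $\sigma^2\to0$. The words ``almost surely'' refer to the draw of the subspaces and of $\bPhi$.

Since $\cN_i=\cR_i^\perp$, every $\ba\in\mathbb{R}^M$ satisfies
\begin{equation}
\bPhi^T\ba\in\cN_i\iff\ba\perp\bPhi\cR_i .
\label{eq:dual}
\end{equation}
The densities in A.4 enter only through the following standard fact.

\begin{lemma}
\label{lem:generic}
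Let $\cU\subseteq\mathbb{R}^N$ be a subspace of dimension at most $r$, either fixed or independent of $\cN_j$. Then $\cU\cap\cN_j=\{\mathbf{0}\}$ almost surely.
\end{lemma}

\begin{IEEEproof}
Condition on $\cU$, enlarge it to dimension $r$, and let the columns of $\mathbf{B}$ be a basis of it. An event that is null for the uniform measure is null for every density. We may thus take $\cN_j$ to be uniform, that is, the image of an $N\times(N-r)$ matrix $\mathbf{G}$ of independent standard Gaussians. The polynomial $\mathbf{G}\mapsto\det[\mathbf{B}\ \mathbf{G}]$ is not identically zero, so it is almost surely nonzero.
\end{IEEEproof}

\section{Misclassification Probability and a Threshold Bound}
\label{sec:bound}

The next lemma reduces reliability to finding one vector for each class but the last. Here $\bPhi$ and the covariances are fixed.

\begin{lemma}
\label{lem:list}
Assume A.1 and A.2. Suppose that there are unit vectors $\ba_1,\ldots,\ba_{L-1}\in\mathbb{R}^M$ with
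\begin{equation}
\bPhi^T\ba_i\in\cN_i,\qquad \bPhi^T\ba_i\notin\cN_j\quad\text{for all } j>i .
\label{eq:tri}
\end{equation}
Then $\bPhi$ is reliable, and $P_e=O\big(\sigma\sqrt{\log(1/\sigma)}\big)$ as $\sigma\to0$.
\end{lemma}

\begin{IEEEproof}
Given $C=j$, the scalar $z_i=\ba_i^T\mathbf{y}$ is zero-mean Gaussian with variance $\ba_i^T\bPhi\bSig_j\bPhi^T\ba_i+\sigma^2$. By \eqref{eq:tri}, this variance equals $\sigma^2$ if $j=i$. If $j>i$, it is at least $s^2$, for some $s>0$ that does not depend on $\sigma$.

Fix $t>0$. Consider the classifier that outputs the first $i$ with $|z_i|\le t$, and outputs $L$ if there is none. Given $C=j$, it errs only in one of two ways:
\begin{itemize}
\item $|z_i|\le t$ for some $i<j$. For each such $i$ this has probability at most $t/s$, since the density of $z_i$ is at most $1/(\sqrt{2\pi}\,s)$.
\item $j<L$ and $|z_j|>t$. By the Gaussian tail bound, this has probability at most $2e^{-t^2/(2\sigma^2)}$.
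\end{itemize}
The MAP classifier does at least as well, so
\begin{equation}
P_e\le (L-1)\,t/s+2e^{-t^2/(2\sigma^2)} .
\end{equation}
For $\sigma<1$ take $t=\sigma\sqrt{2\log(1/\sigma)}$, which makes the last term $2\sigma$.
\end{IEEEproof}

\section{Random Measurements}
\label{sec:random}

We begin with matrices chosen without knowledge of the source. The following statement contains \cite[Proposition 1]{Reboredo16}, because a random $(r+1)\times N$ matrix with a density has full rank almost surely.

\begin{proposition}
\label{prop:random}
Assume A.1--A.4. Let $\bPhi$ have $M=r+1$ linearly independent rows and be independent of $(\cR_1,\ldots,\cR_L)$. Then $\bPhi$ is almost surely reliable.
\end{proposition}

\begin{IEEEproof}
Since $\dim\bPhi\cR_i\le r<M$, we can pick\footnote{Unit vectors are always picked from a subspace by a fixed rule, for instance by normalizing the first nonzero column of its orthogonal projector. The vector is then a measurable function of the subspace.} a unit vector $\ba_i\perp\bPhi\cR_i$. The vector $\bPhi^T\ba_i$ is nonzero, lies in $\cN_i$ by \eqref{eq:dual}, and depends only on $\bPhi$ and $\cR_i$. By Lemma~\ref{lem:generic}, applied to the line that it spans, it almost surely lies outside $\cN_j$ for all $j>i$. Lemma~\ref{lem:list} applies.
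\end{IEEEproof}

\section{Designed Measurements}
\label{sec:design}

We now let $\bPhi$ depend on the source. The case of two classes shows the mechanism in its simplest form.

\subsection{Two classes}

\begin{proposition}[{\cite[Proposition 3]{Reboredo16}}]
\label{prop:two}
Assume A.1--A.4 with $L=2$. Almost surely some vector $\bphi$ belongs to exactly one of $\cN_1$ and $\cN_2$, and for any such vector the single measurement $\bPhi=\bphi^T$ is reliable.
\end{proposition}

\begin{IEEEproof}
Lemma~\ref{lem:generic}, applied to a line in $\cN_1$, gives existence. For reliability, label the classes so that $\bphi\in\cN_1$ and apply Lemma~\ref{lem:list} with $\ba_1=1$.
\end{IEEEproof}

\subsection{Multiple classes}

Let the columns of $\bN_i$ be a basis of $\cN_i$. Each basis is obtained from its own subspace, by any fixed rule or at random, so that $\bN_1,\ldots,\bN_L$ are independent.\footnote{This convention is implicit in \cite[Appendix C]{Reboredo16}, where columns of different bases are treated as independent draws. Some such convention is necessary. If $L=2$ and $N>2r$, a basis of $\cN_1$ chosen with knowledge of $\cN_2$ could contain a vector of $\cN_1\cap\cN_2$, which measures only noise.} The main theorem is as follows.

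\begin{proposition}[{\cite[Proposition 5]{Reboredo16}}]
\label{prop:main}
Assume A.1--A.4, and let
\begin{equation}
M=\min\{L-1,\ r+1\}.
\label{eq:M}
\end{equation}
Almost surely, the matrix $\bPhi=[\bphi_1,\ldots,\bphi_M]^T$ is reliable for every permutation $\pi$ of $\{1,\ldots,L\}$ and every choice of a column $\bphi_k$ of $\bN_{\pi(k)}$, $k=1,\ldots,M$. In particular, the columns may be picked at random, and \eqref{eq:M} is an upper bound on the least number of measurements for reliable classification.
\end{proposition}

\begin{IEEEproof}
There are finitely many permutations and choices of columns, so it suffices to treat one. Relabel the classes so that $\bphi_k$ is a column of $\bN_k$.

For $k\le M$, the span of $\bphi_1,\ldots,\bphi_{k-1}$ has dimension at most $r$ and is independent of $\cN_k$. By Lemma~\ref{lem:generic}, it almost surely does not contain $\bphi_k$. Hence the rows of $\bPhi$ are linearly independent.

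For $i\le M$, let $\ba_i=\mathbf{e}_i$, so that $\bPhi^T\ba_i=\bphi_i$. If $M<i\le L-1$, then $M=r+1>\dim\bPhi\cR_i$, and we pick a unit vector $\ba_i\perp\bPhi\cR_i$. In both cases $\bPhi^T\ba_i$ lies in $\cN_i$, is nonzero because the rows are linearly independent, and is a function of $\bN_1,\ldots,\bN_i$ alone.

For $j>i$, the line spanned by $\bPhi^T\ba_i$ is therefore independent of $\cN_j$, and Lemma~\ref{lem:generic} gives $\bPhi^T\ba_i\notin\cN_j$ almost surely. This is \eqref{eq:tri}, and Lemma~\ref{lem:list} completes the proof.
\end{IEEEproof}

The two regimes identified in \cite{Reboredo16} can be seen in the choice of the vectors $\ba_i$.
\begin{itemize}
\item If $L-1\le r+1$, each class but the last has its own row, and the classifier simply thresholds the entries of $\mathbf{y}$. This is the one-vs-all regime.
\item If $L-1>r+1$, the first $r+1$ rows already span a space that meets every null space nontrivially. They serve the remaining classes just as a random matrix would.
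\end{itemize}

The integer program in \cite[Appendix C]{Reboredo16} also shows that, among matrices built from columns of the $\bN_i$, fewer rows than \eqref{eq:M} cannot make the Bhattacharyya bound vanish. We recover this as well, for $P_e$ itself and hence for every upper bound on it.

\begin{proposition}
\label{prop:converse}
Assume A.1--A.4 with all $p_i>0$. Let $M<\min\{L-1,r+1\}$, and let each row of $\bPhi$ be the transpose of a column of one of $\bN_1,\ldots,\bN_L$. Then $\inf_{\sigma>0}P_e>0$ almost surely.
\end{proposition}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

\section{Discussion: Scope of the Result}
\label{sec:disc}

The proof of Proposition~\ref{prop:main} asks less of the bases than the original one does. That proof takes any $\min\{N,L(N-r)\}$ columns of $[\bN_1,\ldots,\bN_L]$ to be linearly independent, which can fail for bases computed by a fixed rule. For example, each basis obtained from a reduced echelon form almost surely contains a vector supported on the first $r+1$ coordinates, and any $r+2$ such vectors are dependent. Our argument needs the linear independence of at most $r+1$ vectors, and proves it.

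The simplification does not lower the decay exponent. For the design of Proposition~\ref{prop:main}, the bound of \cite{Reboredo16} is of order $\sigma^{1/2}$ when $L-1\le r$, and of order $\sigma$ otherwise. Lemma~\ref{lem:list} gives order $\sigma\sqrt{\log(1/\sigma)}$ throughout. This is better in the first case and within a logarithmic factor in the second. Propositions 2, 4 and 6 of \cite{Reboredo16} address a separate question, the number of measurements for a prescribed exponent, and we do not reprove them.

Finally, Proposition~\ref{prop:converse} does not extend to arbitrary matrices. If $N\ge Lr$, the sum of the $\cR_i$ is almost surely direct, because a Gaussian $N\times Lr$ matrix has full column rank. There is then a $2\times N$ matrix that maps $\cR_1,\ldots,\cR_L$ onto $L$ distinct lines of the plane. The unit normals of these lines satisfy \eqref{eq:tri}, so two measurements suffice. Thus \eqref{eq:M} is exact for null-space designs but is only an upper bound in general, as \cite{Reboredo16} states it.

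\section{Conclusions}
\label{sec:concl}

We have reproved that $\min\{L-1,r+1\}$ designed measurements, or $r+1$ random ones, classify $L$ generic Gaussian classes of rank $r$ reliably in the low-noise limit. Once the classes are ordered, one linear combination of the measurements separates each class from all later ones. The proof also supplies an explicit reliable classifier, which uses only the class subspaces and the noise level.

\appendix[Proof of Proposition~\ref{prop:converse}]

There are finitely many ways to select the columns, so fix one. Since $M\le L-2$, two classes $i\ne j$ contribute no row. The row space of $\bPhi$ has dimension at most $M\le r$ and is independent of $\cN_i$ and $\cN_j$. By Lemma~\ref{lem:generic}, it almost surely meets each of them only at $\mathbf{0}$. By \eqref{eq:dual}, a vector $\ba$ is then orthogonal to $\bPhi\cR_i$ exactly when $\bPhi^T\ba=\mathbf{0}$, and likewise for $j$. Hence $\bPhi\cR_i=\bPhi\cR_j=\mathrm{Im}(\bPhi)$.

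Under classes $i$ and $j$, the Gaussian vector $\bPhi\mathbf{x}$ thus has strictly positive densities $f_i$ and $f_j$ on the same space $\mathrm{Im}(\bPhi)$. Let $q_k(\mathbf{u})$ be the probability that the MAP classifier outputs $k$ on the input $\mathbf{u}+\mathbf{n}$. Since $q_i+q_j\le1$,
\begin{align}
P_e&\ge\int_{\mathrm{Im}(\bPhi)}\big[p_if_i\,(1-q_i)+p_jf_j\,(1-q_j)\big]\nonumber\\
&\ge\int_{\mathrm{Im}(\bPhi)}\min\{p_if_i,\ p_jf_j\}.
\end{align}
The last integral is positive and does not depend on $\sigma$. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Candes06}
E.~J. Cand\`es, J.~Romberg, and T.~Tao, ``Robust uncertainty principles: Exact signal reconstruction from highly incomplete frequency information,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~2, 2006.

\bibitem{Donoho06}
D.~L. Donoho, ``Compressed sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~4, 2006.

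\bibitem{Davenport10}
M.~A. Davenport, P.~T. Boufounos, M.~B. Wakin, and R.~G. Baraniuk, ``Signal processing with compressive measurements,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~4, no.~2, 2010.

\bibitem{Duda00}
R.~O. Duda, P.~E. Hart, and D.~G. Stork, \emph{Pattern Classification}, 2nd~ed. Wiley, 2000.

\bibitem{Nenadic07}
Z.~Nenadic, ``Information discriminant analysis: Feature extraction with an information-theoretic objective,'' \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, vol.~29, no.~8, 2007.

\bibitem{Chen12}
M.~Chen, W.~Carson, M.~R.~D. Rodrigues, R.~Calderbank, and L.~Carin, ``Communications inspired linear discriminant analysis,'' in \emph{Proc. Int. Conf. Mach. Learn.}, 2012.

\bibitem{Vidal05}
R.~Vidal, Y.~Ma, and S.~Sastry, ``Generalized principal component analysis (GPCA),'' \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, vol.~27, no.~12, 2005.

\bibitem{Scharf94}
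L.~L. Scharf and B.~Friedlander, ``Matched subspace detectors,'' \emph{IEEE Trans. Signal Process.}, vol.~42, no.~8, 1994.

\bibitem{Balzano10}
L.~Balzano, B.~Recht, and R.~Nowak, ``High-dimensional matched subspace detection when data are missing,'' arXiv:1002.0852, 2010.

\bibitem{Kallummil17}
S.~Kallummil and S.~Kalyani, ``High SNR consistent compressive sensing,'' arXiv:1703.03596, 2017.

\bibitem{Reboredo14}
H.~Reboredo, F.~Renna, R.~Calderbank, and M.~R.~D. Rodrigues, ``Compressive classification of a mixture of Gaussians: Analysis, designs and geometrical interpretation,'' arXiv:1401.6962, 2014.

\bibitem{Nokleby14}
M.~Nokleby, M.~R.~D. Rodrigues, and R.~Calderbank, ``Discrimination on the Grassmann manifold: Fundamental limits of subspace classifiers,'' arXiv:1404.5187, 2014.

\bibitem{Renna14}
F.~Renna, L.~Wang, X.~Yuan, J.~Yang, G.~Reeves, R.~Calderbank, L.~Carin, and M.~R.~D. Rodrigues, ``Classification and reconstruction of high-dimensional signals from low-dimensional features in the presence of side information,'' arXiv:1412.0614, 2014.

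\bibitem{Huang15}
J.~Huang, Q.~Qiu, and R.~Calderbank, ``The role of principal angles in subspace classification,'' arXiv:1507.04230, 2015.

\bibitem{Sokolic15}
J.~Sokoli\'c, F.~Renna, R.~Calderbank, and M.~R.~D. Rodrigues, ``Mismatch in the classification of linear subspaces: Sufficient conditions for reliable classification,'' arXiv:1508.01720, 2015.

\bibitem{Reboredo16}
H.~Reboredo, F.~Renna, R.~Calderbank, and M.~R.~D. Rodrigues, ``Bounds on the number of measurements for reliable compressive classification,'' \emph{IEEE Trans. Signal Process.}, vol.~64, no.~22, 2016; arXiv:1607.02801.

\bibitem{Rivest87}
R.~L. Rivest, ``Learning decision lists,'' \emph{Machine Learning}, vol.~2, no.~3, 1987.

\end{thebibliography}

\end{document}
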